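\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\ipp}{\operatorname{ipp}}
\newcommand{\I}{\mathcal{I}}

\title{The Complexity Threshold for Induced Path Partitions\\ of Phylogenetic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phylogenetic networks describe evolutionary histories in which lineages exchange genetic material. A network is forest-based if it arises from a collection of trees by adding arcs between different trees. Equivalently, its vertices can be partitioned into induced paths that end at leaves.

Lafond and Moulton proved that recognizing forest-based networks is NP-complete with three leaves, and takes polynomial time on binary networks with two leaves. They asked whether two leaves are enough for hardness once larger degrees are allowed.

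We show that one can decide in linear time whether an arbitrary directed acyclic graph can be partitioned into two induced paths. Three is therefore the exact threshold for hardness, whatever the degrees. At this threshold we strengthen their theorem: for binary, tree-based networks with three leaves and $n$ vertices, it is NP-hard to tell whether three induced paths suffice or more than $n^{1-\varepsilon}$ are needed. We also answer their other complexity questions. Recognition is NP-complete on binary tree-sibling and binary reticulation-visible networks, and it is fixed-parameter tractable in the level. On nearly stable networks it takes linear time in the binary case and is NP-complete once outdegree three is allowed. Finally, for unrooted networks the threshold is four leaves, and hardness holds in the binary case.
\end{abstract}

\section{Introduction}

Hybridization, horizontal gene transfer and introgression produce evolutionary histories that cannot be drawn as trees. Such histories are represented by \emph{networks}, which are directed acyclic graphs (DAGs) whose leaves stand for species. Many classes of networks have been studied; see \cite{kong} for a survey. Among them are the \emph{tree-based} networks, obtained by adding arcs to one tree \cite{fs}, and the \emph{forest-based} networks, obtained by adding arcs between different trees of a forest \cite{hms}.

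Both classes can be described by path partitions. A binary network with one root is tree-based exactly when its vertices can be partitioned into paths that end at leaves, and this can be tested with a bipartite matching \cite{fss}. A network is forest-based exactly when it has such a partition into \emph{induced} paths \cite{hms}.

Requiring the paths to be induced makes the problem hard. Fernau et al.\ \cite{fernau} showed that partitioning a DAG into at most $k$ induced paths is NP-hard, and W[1]-hard for the parameter $k$. Lafond and Moulton \cite{lm} then proved NP-completeness for $k=3$, even on binary, tree-based networks with three leaves. For $k=2$ they gave an algorithm for DAGs of total degree at most three, which runs in cubic time in general and in quadratic time when there are two leaves. They left open the case $k=2$ with larger degrees, even degree four. They also asked about tree-sibling, reticulation-visible and nearly stable networks, about networks of bounded level, and about binary unrooted networks. To our knowledge, these questions have remained open.

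Our main result is that \emph{one can decide in linear time whether an arbitrary DAG can be partitioned into two induced paths}. Together with \cite{lm}, this determines the complexity for every number of paths and every degree bound. As in \cite{lm}, we express membership in the two paths by equalities and inequalities between pairs of vertices. For large degrees, the local conditions at a vertex are no longer of this form. The new ingredient is a sweep along a topological order. It shows that, once one change of path in this order is prescribed, the solutions are still described exactly by such constraints.

We then strengthen the hardness theorem of \cite{lm} for three paths. On the same class of networks, it is NP-hard to distinguish those that need three induced paths from those that need more than $n^{1-\varepsilon}$, where $n$ is the number of vertices. Under the Exponential Time Hypothesis (ETH), $n^{1-\varepsilon}$ can be replaced by any function in $o(n/\log n)$, and we show that this is best possible. Further gadgets prove hardness for binary tree-sibling networks, binary reticulation-visible networks, and nearly stable networks of outdegree three. In contrast, we give algorithms for binary nearly stable networks and for networks of bounded level.

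Several related problems are already hard for two paths. This is the case for finding two disjoint paths with prescribed ends and no arc between them in a DAG \cite{kk}, and for partitioning an undirected graph into two induced paths \cite{llm}. The latter result was used in \cite{lm} to show that recognizing unrooted forest-based networks is hard under Turing reductions, with unbounded degrees. We obtain a many-one reduction for binary unrooted networks from a theorem of Bang-Jensen and Yeo \cite{bjy}. It also shows that our main result cannot be extended to digraphs with cycles, unless $\mathrm{P}=\mathrm{NP}$. Another colouring problem, the recognition of \emph{proper} forest-based networks, is studied in \cite{proper}.

The rest of the paper is organized as follows. Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:two} gives the algorithm for two paths. Section~\ref{sec:hard} contains the hardness results for rooted networks. Section~\ref{sec:tract} treats binary nearly stable networks and networks of bounded level, and Section~\ref{sec:unrooted} treats unrooted networks. We close with some open problems.

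\section{Preliminaries}\label{sec:prelim}

We mostly follow the terminology of \cite{lm}. We write $[n]=\{1,\dots,n\}$, and logarithms are in base two. If $(u,v)$ is an arc of a DAG $N$, then $u$ is a \emph{parent} of $v$ and $v$ is a \emph{child} of $u$. A \emph{root} has no parent and a \emph{leaf} has no child. The set of leaves is $L(N)$. A non-leaf vertex is a \emph{reticulation} if it has at least two parents, and a \emph{tree-vertex} otherwise.

A \emph{network} is a connected DAG in which leaves have indegree one, reticulations have outdegree one, and tree-vertices have outdegree at least two. It is \emph{phylogenetic} if it has one root, and \emph{binary} if tree-vertices have outdegree two and reticulations have indegree two. A phylogenetic network is \emph{tree-based} if it has a spanning tree, directed away from the root, with leaf set $L(N)$. The \emph{level} of a network is the largest number of reticulations in a block (biconnected component) of its underlying graph.

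In a phylogenetic network, $w$ \emph{dominates} $v$ if every path from the root to $v$ contains $w$. A vertex is \emph{visible} if it dominates a leaf; in particular, leaves are visible. The network is \emph{reticulation-visible} if all reticulations are visible, and \emph{nearly stable} \cite{gambette} if all parents of non-visible vertices are visible. It is \emph{tree-sibling} if every reticulation shares a parent with a tree-vertex.

Paths in a DAG are directed. A \emph{chord} of a path is an arc joining two of its non-consecutive vertices, and a path is \emph{induced} if it has no chord. An \emph{induced path partition} (IPP) is a partition of the vertices into induced paths, and $\ipp(N)$ denotes the least number of paths in an IPP. A \emph{leaf path partition} is a partition of the vertices into paths that end at leaves. It amounts to an injective map that assigns to each non-leaf vertex a child, its \emph{successor}. It is a \emph{leaf IPP} if its paths are induced.

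A DAG $N$ is \emph{forest-based} if it has a spanning forest of rooted trees with leaf set $L(N)$ such that every other arc joins two different trees. We only use the following characterization.

\begin{theorem}[{\cite[Theorem 1]{hms}, \cite[Theorem 1]{lm}}]\label{thm:link}
A DAG is forest-based if and only if it has a leaf IPP.
\end{theorem}

Distinct leaves end distinct paths. Hence $\ipp(N)\ge |L(N)|$, with equality exactly when $N$ is forest-based. Call an arc $(q,r)$ \emph{blocked} if some vertex has exactly two children, namely $q$ and $r$.

\begin{lemma}\label{lem:basic}
Let $N$ be a DAG.
\begin{itemize}
\item[(i)] If the vertices of $X$ are consecutive in a topological order, then the non-empty intersections of $X$ with the paths of an IPP form an IPP of $N[X]$.
\item[(ii)] An arc whose tail has outdegree one, or whose head has indegree one, is never a chord.
\item[(iii)] No path of a leaf IPP uses a blocked arc.
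\end{itemize}
\end{lemma}

\begin{proof}
For (i), a path that leaves $X$ cannot return to it. For (ii), the tail of a chord has a second child on the path, and the head has a second parent. For (iii), let $w$ have exactly the children $q$ and $r$. If $r$ is the successor of $q$, then $q$ must be the successor of $w$, and $(w,r)$ is a chord.
\end{proof}

\section{Partitioning DAGs into two induced paths}\label{sec:two}

In this section we prove our main result.

\begin{theorem}\label{thm:two}
Given a DAG with $n$ vertices and $m$ arcs, one can decide in time $O(n+m)$ whether it can be partitioned into at most two induced paths, and find such a partition if there is one.
\end{theorem}

Fix a topological order $v_1,\dots,v_n$ of the DAG $N$. The words ``before'', ``between'' and ``last'' refer to this order. A \emph{colouring} is a map $c:V(N)\to\{0,1\}$. It is \emph{valid} if each colour class is empty or an induced path. Paths follow the order, so $c$ is valid if and only if every pair $u,w$ with $u$ before $w$ and $c(u)=c(w)$ satisfies
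\begin{equation}\label{eq:valid}
(u,w)\text{ is an arc}\iff\text{no vertex between $u$ and $w$ has their colour.}
\end{equation}
We say that $c$ \emph{changes at} $i\in[n-1]$ if $c(v_i)\ne c(v_{i+1})$. We first find the valid colourings with a prescribed change, and then explain how to avoid trying every $i$.

\subsection{Colourings with a prescribed change}

A \emph{parity system} is a set of constraints of the form $c(u)=c(w)$ or $c(u)\ne c(w)$. It can be solved in linear time by a search of the graph formed by the constraints.

\begin{lemma}\label{lem:sweep}
Given $i\in[n-1]$, one can construct in time $O(n+m)$ a parity system whose solutions are exactly the valid colourings that change at $i$.
\end{lemma}

\begin{proof}
Call a vertex $w$ \emph{left-valid} if \eqref{eq:valid} holds for all earlier vertices $u$ of its colour. Call $u$ \emph{right-valid} if \eqref{eq:valid} holds for all later vertices $w$ of its colour. Suppose that $c$ changes at $i$. In every pair of the same colour, either the later vertex is after $v_{i+1}$ or the earlier vertex is before $v_i$. Thus $c$ is valid if and only if $v_{i+2},\dots,v_n$ are left-valid and $v_1,\dots,v_{i-1}$ are right-valid. We construct a system that expresses the change at $i$ and the first of these conditions. The same construction, with all arcs and the order reversed, deals with the second, and we take the union of the two systems.

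For $j=i+1,\dots,n$ we construct a parity system $E_j$ and a set $W_j$ of one or two vertices before $v_j$, with the following properties.
\begin{itemize}
\item[(a)] The solutions of $E_j$ are the colourings that change at $i$ and in which $v_{i+2},\dots,v_j$ are left-valid.
\item[(b)] In every solution of $E_j$, the last vertex before $v_j$ whose colour differs from $c(v_j)$ belongs to $W_j$. Moreover, if $|W_j|=2$, then the two vertices of $W_j$ have different colours.
\end{itemize}
We start with $E_{i+1}=\{c(v_i)\ne c(v_{i+1})\}$ and $W_{i+1}=\{v_i\}$.

Suppose that $E_j$ and $W_j$ have been constructed and $j<n$. Put $x=v_j$ and $w=v_{j+1}$, and let $J$ be the set of parents of $w$ in $W_j\cup\{x\}$. To obtain $E_{j+1}$, add to $E_j$ the constraint $c(u)\ne c(w)$ for each parent $u\notin J$ of $w$, together with the constraints in the following table. Here $a$ and $b$ denote distinct elements of $W_j$.
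\[
\begin{array}{l|l|l}
J & \text{further constraints} & W_{j+1}\\ \hline
\emptyset & c(w)\ne c(w) & \{x\}\\
\{x\} & c(w)=c(x) & W_j\\
\{a\} & c(a)\ne c(x),\ \ c(w)\ne c(x) & \{x\}\\
\{x,a\} & c(a)\ne c(x) & \{x,a\}\\
\{a,b\}\text{ or }\{x,a,b\} & c(w)\ne c(x) & \{x\}
\end{array}
\]

To verify (a), let $c$ be a solution of $E_j$, and let $y$ be the last vertex before $x$ of the opposite colour to $x$. By (b), $y$ is the unique vertex of $W_j$ with that colour. The last vertex before $w$ of colour $c(w)$ is $x$ or $y$. Hence $w$ is left-valid if and only if no parent outside $J$ has colour $c(w)$ and
\begin{equation}\label{eq:J}
\text{exactly one vertex of $J$ has colour $c(w)$, and this vertex is $x$ or $y$.}
\end{equation}
We check that each row of the table is equivalent to \eqref{eq:J}.
\begin{itemize}
\item If $J=\emptyset$, then \eqref{eq:J} fails. If $J=\{x\}$, it says that $c(w)=c(x)$.
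\item If $J=\{a\}$, it says that $a=y$ and $c(w)=c(y)$. Now $a=y$ is equivalent to $c(a)\ne c(x)$.
\item Let $J=\{x,a\}$. If $c(a)=c(x)$, then zero or two vertices of $J$ have colour $c(w)$. If $c(a)\ne c(x)$, then $a=y$, and \eqref{eq:J} holds for both values of $c(w)$.
\item Let $J$ contain $a$ and $b$. One of these is $y$, and the other has colour $c(x)$. Thus \eqref{eq:J} fails if $c(w)=c(x)$ and holds if $c(w)\ne c(x)$.
\end{itemize}
This proves (a). For (b), the last vertex before $w$ whose colour differs from $c(w)$ is $y$ if $c(w)=c(x)$, and is $x$ otherwise. In every row that has a solution, this vertex belongs to $W_{j+1}$. When $|W_{j+1}|=2$, its vertices have different colours, by induction in the second row and by the new constraint in the fourth.

Each step takes time proportional to one plus the indegree of $w$. Hence $E_n$ is constructed in time $O(n+m)$.
\end{proof}

This already answers the question of \cite{lm} on networks with two leaves.

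\begin{corollary}\label{cor:twoleaves}
One can decide in time $O(n+m)$ whether a DAG with two leaves is forest-based. The number of its leaf IPPs is zero or a power of two.
\end{corollary}

\begin{proof}
The leaf IPPs are the partitions into two induced paths. Let $v_i$ be the earlier of the two leaves. Since $(v_i,v_{i+1})$ is not an arc, every valid colouring changes at $i$, and Lemma~\ref{lem:sweep} applies. The number of solutions of a parity system is zero or a power of two, and each partition corresponds to two colourings.
\end{proof}

\subsection{The general case}

If $N$ has a Hamiltonian path, there need not be a position at which all valid colourings change. We show that a few applications of Lemma~\ref{lem:sweep} leave only pairwise disjoint candidates for the set of changes, and that these can all be tested at once.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If some $(v_i,v_{i+1})$ is not an arc, then every valid colouring changes at $i$, and we apply Lemma~\ref{lem:sweep}. So assume that $v_1,\dots,v_n$ is a path. Represent its chords by the family of intervals
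\[
\I=\{[a,b] : 1\le a<b\le n-1 \text{ and } (v_a,v_{b+1})\text{ is an arc}\}.
\]
We may assume that $\I\neq\emptyset$. Up to exchanging the colours, a colouring is determined by the set $S\subseteq[n-1]$ of positions where it changes. Call $[a,b]$ a \emph{link} of $S$ if $a<b$ are consecutive elements of $S$. The vertices $v_a$ and $v_{b+1}$ have the same colour exactly when $|S\cap[a,b]|$ is even. By \eqref{eq:valid}, $S$ is therefore valid if and only if
\begin{itemize}
\item[(S1)] every link of $S$ belongs to $\I$, and
\item[(S2)] every other member of $\I$ contains an odd number of elements of $S$.
\end{itemize}
In particular, a valid set meets every member of $\I$. Call $[a,b]\in\I$ \emph{tight} if no member of $\I$ lies in the open interval $(a,b)$. All links of a valid set are tight. Say that a tight interval $[a,d]$ \emph{splits at} $b$ if $[a,b]$ and $[b,d]$ belong to $\I$.

Suppose first that some tight interval $[a,d]$ splits at some $b$. A valid set that avoids $a$, $b$ and $d$ meets both $(a,b)$ and $(b,d)$. It then has a link inside $(a,d)$, contrary to tightness. Three applications of Lemma~\ref{lem:sweep} thus solve the problem. From now on, assume that no tight interval splits.

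\medskip\noindent\emph{The candidates.}
We claim that every link $[a,b]$ of a valid set $S$ is inclusion-maximal among the tight intervals. A larger tight interval must share an end with $[a,b]$. By symmetry, say that it is $[a,d]$ with $d>b$. This is not a link, so by (S2) it contains the element $b'$ of $S$ that follows $b$. We have $[b,b']\in\I$, so tightness gives $b'=d$. Thus $[a,d]$ splits at $b$, a contradiction.

No two maximal tight intervals have the same left end or the same right end. Viewed as edges on $[n-1]$, they therefore partition $[n-1]$ into increasing paths, possibly single points, which we call \emph{chains}. Let $\alpha$ be the smallest right end and $\beta$ the largest left end of a member of $\I$. Call a chain \emph{long} if its minimum is at most $\alpha$ and its maximum is at least $\beta$.

We use Lemma~\ref{lem:sweep} to look for a valid set containing $\alpha$ or $\beta$. Any other valid set $S$ satisfies $\min S<\alpha$ and $\max S>\beta$, because it meets every member of $\I$. So no member of $\I$ ends at $\min S$ or starts at $\max S$. By the claim, $S$ is a whole chain, and it is long. It remains to test the long chains $S_0,\dots,S_{q-1}$, where we may assume $q\ge1$. They all satisfy (S1).

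\medskip\noindent\emph{Testing the candidates.}
A long chain meets every $[a,b]\in\I$. Otherwise, since $\alpha\le b$ and $\beta\ge a$, it would have elements on both sides of $[a,b]$, and one of its links would not be tight. In particular, between two consecutive elements of one long chain there is an element of every other long chain. List the elements of all long chains as $p_0<p_1<\cdots$. Any $q$ consecutive terms then belong to distinct chains, so after renumbering
\[
S_h=\{p_s : s\equiv h \pmod q\}\qquad(0\le h<q).
\]
Suppose that a member of $\I$ contains exactly the terms $p_s,\dots,p_{s+t-1}$, and write $t=gq+e$ with $0\le e<q$. It contains $g+1$ elements of $S_h$ when $h$ is congruent to one of $s,\dots,s+e-1$, and $g$ elements otherwise. The indices $h$ for which this number is even thus form a cyclic interval modulo $q$, which is found in constant time from precomputed ranks.

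Record the ends of these cyclic intervals in a difference array and take prefix sums. This gives, for all $h$ simultaneously, the number $e_h$ of members of $\I$ that contain an even number of elements of $S_h$. The $|S_h|-1$ links of $S_h$ are counted in $e_h$. Hence $S_h$ is valid if and only if $e_h=|S_h|-1$.

\medskip\noindent\emph{Running time.}
Let $f(a)$ be the smallest right end of a member of $\I$ whose left end exceeds $a$, or $\infty$ if there is none. These values are suffix minima and take linear time to compute. An interval $[a,b]\in\I$ is tight exactly when $b\le f(a)$. If a tight interval $[a,d]$ splits at $b$, then $d=f(a)$ and $[b,d]$ is the shortest member of $\I$ starting at $b$. So we can look for a split with one constant-time test for each $[a,b]\in\I$. A tight interval is maximal exactly when it is the longest tight interval at each of its two ends. Thus the chains are also found in linear time. Lemma~\ref{lem:sweep} is applied at most three times, and the total time is $O(n+m)$.
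\end{proof}

\section{Hardness results}\label{sec:hard}

All reductions in this section start from one construction. It uses the three strands and the path switchers of \cite{lm}, but reduces from \textsc{3-Colouring}. This problem is NP-complete \cite{gjs}. Moreover, the ETH implies that, for some $\gamma>0$, it cannot be solved in time $O(2^{\gamma(|V|+|E|)})$ on graphs $(V,E)$ \cite{ipz}. Membership of our recognition problems in NP is clear from Theorem~\ref{thm:link}.

\subsection{Three leaves}

Let $G$ be a graph with vertex set $[\nu]$. We build a DAG $D(G)$ from three initially empty paths $T_1,T_2,T_3$, called \emph{strands}. To \emph{append a switcher} to two strands, append new vertices $a,a'$ to the first and $b,b'$ to the second, and add the arcs $(a,b')$ and $(b,a')$. For $x=1,\dots,\nu$ in turn, do the following.
\begin{enumerate}
\item Append a switcher to $T_1$ and $T_2$, and then a switcher to $T_1$ and $T_3$.
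\item Append to $T_1$ a segment $X_x$. It consists of a vertex $h_{yx}$ for each neighbour $y<x$ of $x$, followed by a vertex $t_{xy}$ for each neighbour $y>x$.
\end{enumerate}
Finally, add the arc $(t_{xy},h_{xy})$ for each edge $xy$ of $G$ with $x<y$. The DAG $D(G)$ has three roots, three leaves, and $8|V(G)|+2|E(G)|$ vertices.

To obtain $N(G)$, attach a new leaf below each leaf of $D(G)$. Then add a vertex $\rho'$ whose children are the first vertices of $T_1$ and $T_2$, and a root $\rho$ whose children are $\rho'$ and the first vertex of $T_3$. This is a binary phylogenetic network with three leaves. It is tree-based, since the strands and the new arcs form a suitable spanning tree.

\begin{lemma}\label{lem:base}
If $G$ is 3-colourable, then $\ipp(N(G))=3$. Otherwise, $\ipp(N(G))\ge\ipp(D(G))\ge4$.
\end{lemma}

\begin{proof}
Suppose that $G$ is properly coloured with three colours, and assign one path to each colour. The paths start on different strands and follow them, except that two paths may exchange strands at a switcher. The two switchers before $X_x$ can bring any of the three paths to $T_1$, and we use them to send the path with the colour of $x$ through $X_x$. Every unused arc then joins two different paths, so this is an IPP of $D(G)$. Add the new leaves to these paths, and put $\rho,\rho'$ at the start of the path that begins on $T_1$. This gives an IPP of $N(G)$ with three paths.

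Now suppose that $D(G)$ has an IPP with three paths. They start at the three roots, so every other vertex has a predecessor in its path. The vertex after $t_{xy}$ on $T_1$ has only one parent, so it is the successor of $t_{xy}$. Hence no arc $(t_{xy},h_{xy})$ is used, and each segment $X_x$ lies in a single path. If $xy$ is an edge with $x<y$, then $X_x$ and $X_y$ lie in different paths, as otherwise $(t_{xy},h_{xy})$ would be a chord. So $G$ is 3-colourable. Finally, $\ipp(N(G))\ge\ipp(D(G))$ by Lemma~\ref{lem:basic}(i).
\end{proof}

We can now state the complete classification. Its hardness part is essentially that of \cite[Corollaries 2 and 3]{lm}.

\begin{corollary}\label{cor:dichotomy}
Fix $k\ge1$. Consider the problems of deciding whether a DAG can be partitioned into at most $k$ induced paths, and whether a network with $k$ leaves is forest-based. Both can be solved in linear time if $k\le2$. Both are NP-complete if $k\ge3$, even on binary phylogenetic networks.
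\end{corollary}

\begin{proof}
The case $k=1$ is trivial, and the case $k=2$ is Theorem~\ref{thm:two}. For $k\ge3$, replace one leaf of $N(G)$ by a binary tree with $k-2$ leaves. The two problems coincide on the resulting network. A leaf IPP of $N(G)$ extends to it, by choosing arbitrary successors in the tree, and a leaf IPP of the new network restricts to one of $N(G)$. Now apply Lemma~\ref{lem:base}.
\end{proof}

Placing many copies of the construction in series turns the gap between three and four paths into one that is as large as possible.

\begin{theorem}\label{thm:gap}
In (i) and (ii), the input is a binary, tree-based phylogenetic network $N$ with three leaves and $n$ vertices.
\begin{itemize}
\item[(i)] For every $\varepsilon\in(0,1)$, it is NP-hard to distinguish $\ipp(N)=3$ from $\ipp(N)>n^{1-\varepsilon}$.
\item[(ii)] Let $g(n)\ge 3$ satisfy $g(n)=o(n/\log n)$. Unless the ETH fails, no polynomial-time algorithm distinguishes $\ipp(N)=3$ from $\ipp(N)>g(n)$.
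\item[(iii)] For every $\delta>0$, there is a polynomial-time algorithm that, given any DAG $N$ with $n\ge2$ vertices and $\ipp(N)\le3$, finds an IPP with at most $\delta n/\log n+3$ paths.
\end{itemize}
\end{theorem}

\begin{proof}
Let $s=|V(D(G))|$, and let $G_t$ consist of $t$ disjoint copies of $G$, numbered one after another. Then $D(G_t)$ consists of $t$ copies of $D(G)$, with three arcs from each copy to the next. The network $N=N(G_t)$ has $n=st+5\le2st$ vertices.

If $G$ is 3-colourable, then $\ipp(N)=3$. Otherwise, by Lemmas~\ref{lem:basic}(i) and~\ref{lem:base}, an IPP of $D(G_t)$ has at least four pieces in each copy. At most $3(t-1)$ arcs join pieces in different copies, so
\[
\ipp(N)\ge\ipp(D(G_t))\ge 4t-3(t-1)>t.
\]

For (i), take $t=(2s)^{\lceil1/\varepsilon\rceil}$. Then $n$ is polynomial in $s$ and $n^\varepsilon\ge2s$, which gives $n^{1-\varepsilon}\le t$.

For (ii), fix $\eta>0$ and take $t=2^{\lceil\eta s\rceil}$. Then $n/\log n\le2t/\eta$, so $g(n)\le t$ when $s$ is large. A polynomial-time algorithm would thus decide whether $G$ is 3-colourable in time $O(2^{C\eta s})$, where $C$ does not depend on $\eta$. For small $\eta$, this contradicts the ETH.

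For (iii), cut a topological order into intervals of $b=\lceil3(\log n)/\delta\rceil$ vertices, the last one possibly shorter. By Lemma~\ref{lem:basic}(i), each interval can be partitioned into at most three induced paths. We find such a partition by trying at most $3^b=n^{O(1/\delta)}$ assignments. In total we use at most $3(n/b+1)\le\delta n/\log n+3$ paths.
\end{proof}

\subsection{Tree-sibling, reticulation-visible and nearly stable networks}

We next modify $N(G)$ locally so that it belongs to each of the classes named in \cite{lm}. The number of leaves is no longer bounded.

\begin{theorem}\label{thm:classes}
Deciding whether a phylogenetic network is forest-based is NP-complete on each of the following classes:
\begin{itemize}
\item[(i)] binary tree-sibling networks;
\item[(ii)] binary reticulation-visible networks;
\item[(iii)] nearly stable, reticulation-visible networks with indegrees at most two and outdegrees at most three.
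\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:base}, $N(G)$ is forest-based if and only if $G$ is 3-colourable. In each case we transform $N(G)$, in polynomial time, into a network of the class that is forest-based exactly when $N(G)$ is.

\medskip\noindent(i) For each switcher $a,a',b,b'$, subdivide the arc entering $a$ by vertices $z_1,z_2,d_1,d_2$, in this order, and subdivide $(a,a')$ by a vertex $p$. Add a vertex $q$ and the arc $(p,q)$. For $i=1,2$, add vertices $r_i,r'_i,\ell_i$ and the arcs
\[
(q,r_i),\quad(d_i,r_i),\quad(r_i,r'_i),\quad(z_i,r'_i),\quad(r'_i,\ell_i).
\]
The result $N'$ is a binary phylogenetic network. The reticulation $a'$ shares a parent with $q$, and $b'$ shares a parent with $p$. Each of $r_i$, $r'_i$ and $h_{xy}$ shares a parent with the vertex that follows $d_i$, $z_i$ or $t_{xy}$, respectively, on the subdivided strand. All these siblings are tree-vertices, so $N'$ is tree-sibling.

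Given a leaf IPP of $N(G)$, insert $z_1,z_2,d_1,d_2$ just before $a$ in its path, and add the paths $q,r_1,r'_1,\ell_1$ and $r_2,r'_2,\ell_2$. If $(a,a')$ was used, insert $p$ between $a$ and $a'$. Otherwise, put $p$ just before $q$. Every unused new arc joins two different paths, so we obtain a leaf IPP of $N'$.

Conversely, consider a leaf IPP of $N'$. The successor of $r_i$ is its only child $r'_i$. Hence the successor of $z_i$ is not $r'_i$, and $z_1,z_2,d_1$ are consecutive in a path. The successor of $d_1$ is not $r_1$, as $(z_1,r'_1)$ would be a chord, so it is $d_2$. Likewise, the successor of $d_2$ is $a$. The path of $q$ continues through $r_i,r'_i$ for some $i$, so it does not contain $z_i$, and hence does not contain $a$. Thus, if the successor of $a$ is $p$, then the successor of $p$ is $a'$.

It follows that deleting the new vertices from all paths gives a leaf path partition of $N(G)$. A chord of one of its paths must be an arc that was subdivided. The arc entering $a$ is not a chord, by Lemma~\ref{lem:basic}(ii). If $(a,a')$ were a chord, the path would contain $a,b',\dots,b,a'$, and the arc $(b,b')$ would close a directed cycle. So this is a leaf IPP.

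\medskip\noindent(ii) and (iii). Let $(u,v)$ be an arc of a phylogenetic network such that $u$ has outdegree one or $v$ has indegree one. To \emph{guard} this arc, subdivide it by vertices $e,f$, in this order. We also allow a single subdividing vertex $e=f$. Then add vertices $q,x,y,r_1,r_2,r_3,\ell_2,\ell_3$ and the arcs
\begin{gather*}
(e,r_1),\quad(f,q),\quad(q,r_1),\quad(q,r_2),\quad(r_1,x),\quad(x,y),\\
(x,r_3),\quad(y,r_2),\quad(y,r_3),\quad(r_2,\ell_2),\quad(r_3,\ell_3).
\end{gather*}
The result is a phylogenetic network. Every path from the root to $\ell_3$ contains $u,e,r_1,x,r_3$, and $r_2$ dominates $\ell_2$. So these six vertices are visible, and they remain so when other original arcs are guarded.

We claim that the new network is forest-based exactly when the old one is. In a leaf IPP of the old network, either $(u,v)$ is used or $v$ starts a path. Insert the subdividing vertices just before $v$, and add the paths $q,r_1,x,r_3,\ell_3$ and $y,r_2,\ell_2$. This gives a leaf IPP of the new network.

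Conversely, consider a leaf IPP of the new network. The arc $(y,r_3)$ is blocked, so the successor of $y$ is $r_2$, and the successor of $q$ is therefore $r_1$. Hence the successor of $e$ is not $r_1$, and $e$ and $f$ lie in the same path. This path does not contain $q$, as $(e,r_1)$ would be a chord. So the successor of $f$ is $v$. Deleting the new vertices gives a leaf path partition of the old network. Its only possible chord is $(u,v)$, which Lemma~\ref{lem:basic}(ii) excludes. This proves the claim.

For (ii), guard the arc leaving each reticulation of $N(G)$, with $e\ne f$. The result is binary, and all its reticulations are visible.

For (iii), guard, with $e=f$, every arc of $N(G)$ whose tail is a reticulation or whose head has indegree one. The degrees are as stated, and again all reticulations are visible. The root is visible, and each original vertex of indegree one now has a visible parent $e$. The only new vertices that may be non-visible are the copies of $q$ and $y$, whose unique parents $e$ and $x$ are visible. So the network is nearly stable.
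\end{proof}

\section{Two tractable cases}\label{sec:tract}

We first show that the outdegree three in Theorem~\ref{thm:classes}(iii) cannot be lowered. We then consider the level as a parameter.

\subsection{Binary nearly stable networks}

In this class, the necessary condition of Lemma~\ref{lem:basic}(iii) is also sufficient.

\begin{theorem}\label{thm:stable}
A binary nearly stable phylogenetic network is forest-based if and only if it has a leaf path partition that uses no blocked arc. This can be decided in linear time.
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{lem:basic}(iii). For sufficiency, take a leaf path partition without blocked arcs. Let $U$ be the set of non-visible vertices, and let $\mu$ be the restriction of the successor map to $U$. We construct a new successor map $\sigma$.

Let $w$ be a visible non-leaf vertex. In a fixed topological order, let $r(w)$ be the first visible vertex other than $w$ that is dominated by $w$. It exists because $w$ dominates a leaf. Note that if $w$ dominates $v\ne w$, then it dominates all parents of $v$. So a parent $q\ne w$ of $r(w)$ is dominated by $w$, and belongs to $U$ by the choice of $r(w)$. Every parent of $q$ is then visible and dominated by $w$, and so equals $w$. Thus every parent of $r(w)$ is either $w$, or a vertex of $U$ whose only parent is $w$. There are three cases.
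\begin{itemize}
\item[(a)] The vertex $r(w)$ has one parent. This parent is visible, since $r(w)$ is, so it is $w$. Put $\sigma(w)=r(w)$.
\item[(b)] The parents of $r(w)$ are $w$ and a child $q\in U$ of $w$. Then $(q,r(w))$ is blocked, so $\mu(q)\ne r(w)$. Put $\sigma(w)=r(w)$.
\item[(c)] The parents of $r(w)$ are the two children $q,q'\in U$ of $w$. If $\mu$ maps neither of them to $r(w)$, redefine $\mu(q)=r(w)$, which keeps $\mu$ injective. Let $\sigma(w)$ be the child of $w$ that $\mu$ maps to $r(w)$.
\end{itemize}
The changes made in (c) do not affect the cases of other visible vertices, because $w$ is the only parent of $q$. After all these changes, put $\sigma(u)=\mu(u)$ for $u\in U$.

A visible vertex is mapped to a reticulation only in case (b), where the other parent of that reticulation is mapped elsewhere. Since $\mu$ is injective, so is $\sigma$. Hence $\sigma$ defines a leaf path partition.

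Suppose that one of its paths has a chord $(u,r)$. Then $r$ is a reticulation, its other parent $x$ satisfies $\sigma(x)=r$, and $u$ comes before $x$ on the path. If $x$ is visible, then it falls under case (b). So $u$ is a child of $x$, contrary to acyclicity. If $x\in U$, let $w$ be its predecessor on the path. Then $w$ is visible and $\sigma(w)\in U$, so $w$ falls under case (c), with $r(w)=r$. Thus $u$ is a child of $w$. But $u$ equals $w$ or comes before it on the path, again contrary to acyclicity. So the partition is a leaf IPP.

To test the condition, we must match every non-leaf vertex to a child along an arc that is not blocked. This is a matching problem in a bipartite graph of maximum degree two. Its components are paths and cycles, so the problem can be solved in linear time.
\end{proof}

\subsection{Networks of bounded level}

Fixed-parameter tractability follows from standard results on treewidth. For binary phylogenetic networks, a direct argument gives a running time that is single-exponential in the level.

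\begin{theorem}\label{thm:level}
Deciding whether a network of level $k$ is forest-based is fixed-parameter tractable in $k$. For binary phylogenetic networks with $n$ vertices, it can be done in time $O(4^kn)$, but not in time $2^{o(k)}n^{O(1)}$ unless the ETH fails.
\end{theorem}

\begin{proof}
Every cycle of the underlying graph contains a reticulation. So each block becomes a forest after deleting at most $k$ vertices, and the treewidth is at most $k+1$. A leaf IPP is a set $A'$ of arcs such that each non-leaf vertex has exactly one outgoing arc in $A'$, each vertex has at most one incoming arc in $A'$, and no arc outside $A'$ has its ends in the same component of $A'$. This is expressible in monadic second-order logic with quantification over arc sets. Such properties can be decided in linear time for each fixed treewidth \cite{bodlaender,courcelle}, which proves the first statement.

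Now let $N$ be binary and phylogenetic, and let $(u,v)$ be a cut arc. Since $N$ has one root, $v$ has indegree one. If a leaf IPP does not use $(u,v)$, then $v$ starts a path. Making $v$ the successor of $u$ creates no chord, because no other arc joins the two sides of the cut. We may therefore fix, for every vertex with an outgoing cut arc, one such arc to be used. The only remaining choices are at vertices whose two outgoing arcs lie in a common block.

Let $B$ be a block with a cycle, and consider outdegree minus indegree within $B$. This quantity is at least $1$ at a vertex with two outgoing arcs in $B$, is $0$ at every other tree-vertex of $B$, and is at least $-2$ at a reticulation. Its sum is zero, so $B$ has at most $2k$ vertices with a choice. Two arcs with the same head lie in one block, and so does a chord together with the subpath that it spans. We can thus test the blocks independently, trying at most $4^k$ possibilities for each. The total time is $O(4^kn)$.

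The lower bound follows from Lemma~\ref{lem:base}, since the level of $N(G)$ is $O(|V(G)|+|E(G)|)$.
\end{proof}

\section{Unrooted forest-based networks}\label{sec:unrooted}

An \emph{unrooted phylogenetic network} is a simple connected graph with no vertex of degree two and at least one \emph{leaf}, that is, a vertex of degree one. It is \emph{binary} if all degrees are one or three. Following \cite{lm}, it is \emph{forest-based} if it has a spanning forest whose trees are induced subgraphs, and whose vertices of degree at most one are exactly the leaves of the network.

Suppose that the network contains a cycle. Such a forest must then have at least two trees with an edge, since otherwise one induced tree would contain all non-leaf vertices, and hence the cycle. Each of these trees contains at least two leaves. So a network with at most three leaves is forest-based only if it is a tree. A network with a cycle and four leaves is forest-based exactly when it can be partitioned into two induced paths whose ends are the four leaves \cite[Lemma 1]{lm}.

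We show that this last case is hard even for binary networks. A digraph is \emph{2-regular} if every vertex has indegree two and outdegree two.

\begin{theorem}[Bang-Jensen and Yeo \cite{bjy}]\label{thm:bjy}
It is NP-complete to decide whether a 2-regular digraph has two arc-disjoint Hamiltonian cycles.
\end{theorem}

\begin{theorem}\label{thm:unrooted}
For every fixed $k\ge4$, it is NP-complete to decide whether a binary unrooted phylogenetic network with $k$ leaves is forest-based.
\end{theorem}

\begin{proof}
Membership in NP is clear. Let $H$ be a 2-regular digraph, and fix a vertex $z$. We may assume that the underlying graph of $H-z$ is connected, since otherwise $H$ has no Hamiltonian cycle.

For each vertex $v$ of $H$, create two \emph{entries}, one for each arc entering $v$, and two \emph{exits}, one for each arc leaving $v$. If $v\ne z$, join both entries to both exits, forming a 4-cycle $Q_v$. For each arc $(u,v)$ of $H$, join its exit at $u$ to its entry at $v$ by an \emph{external} edge. The resulting graph $U(H)$ is a binary unrooted network, and its four leaves are the entries and exits of $z$.

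Suppose that $H$ has two arc-disjoint Hamiltonian cycles. Each of them gives a path in $U(H)$ from an exit of $z$ to an entry of $z$, which uses one entry and one exit of every $Q_v$. These two paths partition the vertices and use all external edges. The two unused edges of each $Q_v$ join different paths. So the paths are induced, and $U(H)$ is forest-based.

Conversely, suppose that $U(H)$ is partitioned into two induced paths whose ends are the leaves. Call an edge \emph{crossing} if it joins the two paths. Every non-leaf vertex is incident with exactly one crossing edge, and no leaf is incident with one. The cycle $Q_v$ contains an even number of crossing edges. This number is not zero, since the paths are induced. So the crossing edges of $Q_v$ are two opposite edges, and no external edge is crossing. Thus each path contains one entry and one exit of every $Q_v$, and alternates between external edges and edges of the 4-cycles. Followed from the two exits of $z$, the paths trace two arc-disjoint Hamiltonian cycles of $H$. By Theorem~\ref{thm:bjy}, this proves the case $k=4$.

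For $k>4$, identify a leaf $\ell$ of $U(H)$ with the root of a rooted binary tree with $k-3$ leaves. A suitable forest of $U(H)$ extends to the new network, by adding this tree to the component of $\ell$. Conversely, a suitable forest of the new network restricts to one of $U(H)$, since the non-leaf vertices of $U(H)$ keep all their incident edges.
\end{proof}

The same construction sharpens the theorem of \cite{llm}, and shows that acyclicity is essential in Theorem~\ref{thm:two}.

\begin{corollary}\label{cor:cyclic}
It is NP-complete to decide whether a graph of maximum degree three can be partitioned into two induced paths. The same holds for partitioning a digraph of maximum total degree three into two sets that each induce a directed path.
\end{corollary}

\begin{proof}
In any partition of $U(H)$ into two induced paths, the four leaves must be the four ends. This proves the first statement. For the second, direct the edges of each $Q_v$ from entries to exits, and the external edges from exits to entries. The paths in the proof of Theorem~\ref{thm:unrooted} are then directed. Conversely, a partition into two induced directed paths is also one into two induced paths of $U(H)$.
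\end{proof}

\section{Discussion}

We have located the number of leaves at which recognizing forest-based networks becomes hard. It is three in the rooted case and four in the unrooted case. Below these thresholds the problem takes linear time with no restriction on the degrees, and from the thresholds on it is NP-complete for binary networks.

Theorem~\ref{thm:gap} also bears on the proximity measures suggested in \cite{lm}. The quantity $\ipp(N)-|L(N)|$ is the forest-based analogue of an index from \cite{fss} that can be computed in polynomial time. For this analogue, it is NP-hard even to distinguish the value $0$ from values above $n^{1-\varepsilon}$.

We end with some questions that our results leave open.
\begin{itemize}
\item The networks $N(G)$ need not be planar, and the planar instances of \cite{fernau} use an unbounded number of paths. Can planar forest-based networks with a fixed number of leaves be recognized in polynomial time?
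\item Can non-binary forest-based networks of level $k$ be recognized in time $2^{O(k)}n^{O(1)}$?
\item Does Theorem~\ref{thm:stable} extend to nearly stable networks with outdegrees at most two and arbitrary indegrees?
\end{itemize}

\end{document}
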